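\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\sumflat}{\sideset{}{^\flat}\sum}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Large Fourier coefficients]{A direct approach to large Fourier
coefficients in half-integer weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gun, Kohnen and Soundararajan proved that every non-zero cusp form in the
plus space has large Fourier coefficients at many fundamental
discriminants. We give a simpler proof, which also improves the constant.
The resonance method is applied to the coefficients themselves, with a
resonator that needs no truncation, and the required mean value comes from
counting lattice points in an ellipse.
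\end{abstract}

\maketitle

\section{Introduction}

Fix a positive integer $k$, and consider a cusp form
\begin{equation}\label{1.1}
g(z)=\sum_{n=1}^{\infty}c(n)e^{2\pi inz}
\end{equation}
of weight $k+\frac12$ on $\Gamma_0(4)$. We assume that $g$ belongs to
Kohnen's plus space $S^+_{k+\frac12}$, which means that $c(n)=0$ whenever
$(-1)^kn\equiv2,3\pmod4$. Our subject is the size of $c(|D|)$ as $D$ runs
over the fundamental discriminants of sign $(-1)^k$.

For a Hecke eigenform, the formula of Waldspurger \cite{JW,KZ} turns this
into a question about central values of quadratic twists of an
$L$-function, for which an omega result was found by Hoffstein and
Lockhart \cite{HL}. For arbitrary $g\ne0$, Saha \cite{AS} proved that
$c(|D|)\neq0$ infinitely often. Gun, Kohnen and Soundararajan \cite{GKS}
then established the following theorem, with $\frac1{82}$ in place of
$\frac1{22}$. J\"a\"asaari, Lester and Saha \cite{JLS} carried their
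argument over to level $4N$ with $N$ odd and square-free; for
non-vanishing and sign changes in general level, see Das and Sarkar
\cite{DS}.

\begin{thm}\label{thm1}
Suppose that the form $g\in S^+_{k+\frac12}$ in \eqref{1.1} is not zero.

(a) We have $c(|D|)\ne0$ for infinitely many fundamental discriminants $D$
with $(-1)^kD>0$.

(b) For every $\epsilon>0$ and all sufficiently large $X$, the inequality
$$
|c(|D|)|\ge|D|^{\frac k2-\frac14}
\exp\Big(\frac1{22}\frac{\sqrt{\log|D|}}{\sqrt{\log\log|D|}}\Big)
$$
holds for at least $X^{1-\epsilon}$ fundamental discriminants $D$ with
$X<(-1)^kD\le2X$.
\end{thm}

The proofs in \cite{GKS,JLS} pass at once to $L$-functions. They use
Soundararajan's resonance method \cite{KS} to make the twists of one
eigenform large, and then show that the twists of the other eigenforms do
not interfere. The main input is an asymptotic formula for a twisted first
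moment of central values, whose proof (see \cite{RS,SY}) requires the
approximate functional equation, Poisson summation and a study of the dual
sums of Gauss sums.

We also use resonance, but make two changes. The first is to work with the
mean square of the coefficients of $g$. After a twist by a quadratic
character, this is essentially the Petersson product of $g$ with its
twist, as one sees by counting lattice points. That product can be read
off from the definition of the Hecke operators. No moment of $L$-functions
has to be evaluated, and distinct eigenforms cannot cancel one another,
simply because they are orthogonal. The second change is to take as
resonator a product of linear forms in disjoint sets of primes. Such a
product is short by construction and its averages factor exactly, so there
is no truncation to remove by Rankin's trick.

Central values appear only through the standard upper bound \eqref{2.6},
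which serves, as in \cite{GKS}, to count the large coefficients. Part (a),
and the existence of one $D$ as in part (b) for every large $X$, are
obtained without Waldspurger's formula.

Several ingredients have earlier sources. Mean squares of these
coefficients were studied by Rankin's method in \cite{KZ,DI}, and our way
of sieving such a mean square down to square-free indices follows Saha
\cite{AS}. Lemma \ref{lem2} is a crude form of the equidistribution of
closed horocycles (see \cite{PS}), made uniform in the level. Resonators
with a restricted number of prime factors from each of several groups
occur in the work of Bondarenko and Seip \cite{BS}. We localize to
$(X,2X]$ by Karamata's device of polynomial approximation, and the
concluding use of H\"older's inequality is that of \cite{GKS}.

\section{Notation and review}

Put $\kappa=k+\frac12$. Implied constants may depend on $g$ and
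$\epsilon$, the letter $p$ denotes an odd prime, and $\tau$ is the divisor
function. For odd $u\ge1$ we write
$$
\xi_u(n)=\Big(\frac{(-1)^kn}{u}\Big).
$$
The symbol $\sum^\flat$ indicates a sum over square-free $n\ge1$ with
$(-1)^kn\equiv1\pmod4$; for such $n$ the number $(-1)^kn$ is a fundamental
discriminant.

\subsection{Half-integer weight forms}
For $4\mid N$, let $S(N)$ be the space of cusp forms of weight $\kappa$
and trivial character on $\Gamma_0(N)$. We write $h\in S(N)$ as
$$
h(z)=\sum_{n\ge1}b(n)n^{\frac{\kappa-1}2}e^{2\pi inz},\qquad z=x+iy,
$$
and call $b(n)$ its normalized coefficients. The function
$y^{\kappa/2}|h(z)|$ is bounded.

If a bounded function $\Psi$ on the upper half plane is invariant under a
subgroup of finite index in $\SL_2(\Z)$, we let $\langle\Psi\rangle$ be
its mean value on the quotient with respect to $d\mu=dx\,dy/y^2$. This
does not depend on the subgroup, and is unchanged when $\Psi$ is composed
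with an element of $\SL_2(\Z)$. The Petersson product is
$\langle h,h'\rangle=\langle y^\kappa h\overline{h'}\rangle$.

Let $h\otimes\psi$ be the series with normalized coefficients
$\psi(n)b(n)$. If $\psi$ is a real primitive character modulo $q$, then
$h\otimes\psi\in S(Nq^2)$ (see \cite[Lemma 3.6]{GS}). Twisting by one
prime at a time gives $h\otimes\xi_u\in S(Nu^2)$.

\subsection{Hecke operators}
For $p\nmid N$, put $T_p=p^{\frac12-k}T(p^2)$. These are commuting
self-adjoint operators on $S(N)$. The definition by a double coset reads
\begin{equation}\label{2.1}
p\,T_ph=\sum_{i=1}^{p^2+p}h^*|\gamma_i,\qquad h^*(z)=p^{-\kappa}h(z/p^2),
\end{equation}
where the $\gamma_i$ are certain elements of $\Gamma_0(N)$, acting in
weight $\kappa$ with the theta multiplier. By \cite[Theorem 1.7]{GS} and
its proof, the terms of this sum are
\begin{equation}\label{2.2}
p^{-\kappa}h\Big(\frac{z+j}{p^2}\Big)\ \ (0\le j<p^2),\qquad
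\eta\Big(\frac ap\Big)h\Big(z+\frac ap\Big)\ \ (0<a<p),\qquad
p^\kappa h(p^2z).
\end{equation}
Here $\eta$ is the fourth root of unity, depending only on $p$ and $k$,
for which the $p-1$ middle terms add up to $\sqrt p\,h\otimes\xi_p$. Thus
$T_ph$ has normalized coefficients
\begin{equation}\label{2.3}
b(p^2n)+p^{-\frac12}\xi_p(n)b(n)+b(n/p^2).
\end{equation}

\subsection{The Shimura lift}
From now on $b(n)=c(n)/n^{\frac k2-\frac14}$ refers to the form $g$ of
Theorem \ref{thm1}. Write $g=\sum_{\nu\ge1}g_\nu$, where the finitely many
$g_\nu$ are the non-zero components of $g$ in the distinct joint
eigenspaces of the $T_p$ on $S^+_{k+\frac12}$. Let $b_\nu(n)$ be the
normalized coefficients of $g_\nu$.

By Kohnen \cite{WK}, the plus space is isomorphic as a Hecke module to the
space of cusp forms of weight $2k$ on $\SL_2(\Z)$. Hence $k\ge6$, and
$T_pg_\nu=\lambda_\nu(p)g_\nu$, where the real numbers
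$\lambda_\nu(n)n^{k-\frac12}$ are the Hecke eigenvalues of a form of
weight $2k$. For odd $m$ and odd square-free $n$, Shimura's relation
$$
b_\nu(m^2n)=b_\nu(n)\sum_{d\mid m}\mu(d)\xi_d(n)d^{-\frac12}\lambda_\nu(m/d)
$$
and Deligne's bound $|\lambda_\nu(m)|\le\tau(m)$ give
\begin{equation}\label{2.4}
|b_\nu(m^2n)|\le\tau(m)^2|b_\nu(n)|.
\end{equation}
Rankin's prime number theorem $\sum_{p\le t}\lambda_1(p)^2\log p\sim t$
(see \cite{RR}) and partial summation give
\begin{equation}\label{2.5}
\sum_{L<p\le L^3}\frac{\lambda_1(p)^2}p\longrightarrow\log3
\qquad(L\to\infty).
\end{equation}

Lastly, for a Hecke eigenform in the plus space with lift $f$, the squared
modulus of the normalized coefficient at $|D|$ is a constant multiple of
the central value $L(f,\chi_D,k)$ (see \cite{KZ}). Heath-Brown's large
sieve \cite{HB} implies that
$\sum_{|D|\le X}|L(f,\chi_D,k)|^2\ll X^{1+\epsilon}$, the sum being over
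fundamental discriminants (see \cite[Corollary 2.5]{SY}). Since $g$ is a
linear combination of eigenforms,
\begin{equation}\label{2.6}
\sumflat_{n\le2X}|b(n)|^4\ll X^{1+\epsilon}.
\end{equation}

\section{Non-vanishing of coefficients of odd index}

We shall work only with odd $n$, and must know that no $g_\nu$ is lost in
this way. This is well known (compare \cite[Lemma 7]{SS}), and has a short
proof.

\begin{lem}\label{lem1}
A form in $S^+_{k+\frac12}$ whose coefficients of odd index all vanish is
zero.
\end{lem}

\begin{proof}
Such a form is supported on multiples of $4$, so it equals $G(4z)$ with
$G$ of period $1$. Its transformation law under $z\mapsto z/(4z+1)$ says
that $G(z/(z+1))=(z+1)^\kappa G(z)$, with the principal branch. Hence
$G(\gamma z)=(z+1)^\kappa G(z)$, where $\gamma z=-1/(z+1)$ has order $3$.
The numbers $z+1$, $\gamma z+1$ and $\gamma^2z+1$ lie in the upper half
plane and have product $-1$, so their arguments add up to $\pi$. Applying
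the law three times gives $G=e^{i\pi\kappa}G=\pm iG$, and so $G=0$.
\end{proof}

\section{Large values of Fourier coefficients}

We now define the resonator, state two propositions about it, and derive
Theorem \ref{thm1} from them. Let $X$ be large, and put
$$
L=\log X,\qquad \ell=\Big\lfloor\frac{L}{120\log L}\Big\rfloor,\qquad
\beta_\nu(p)=\frac{p-1}{p+1}\,\frac{\lambda_\nu(p)}{\sqrt p},\qquad
r(p)=\sqrt\ell\,\beta_1(p).
$$
For $L<p\le L^3$ we have $r(p)^2\le4\ell/L=o(1)$, and by \eqref{2.5} these
numbers add up to $(\log3+o(1))\ell$. Go through these primes in order,
closing a set as soon as its sum of $r(p)^2$ reaches $1$. Each set uses up
$1+o(1)$ of the total, and $\log3>1$. We therefore obtain disjoint sets
$\mathcal P_1,\dots,\mathcal P_\ell$ of primes in $(L,L^3]$ with
$$
1\le s_j:=\sum_{p\in\mathcal P_j}r(p)^2\le2.
$$
Define
\begin{equation}\label{4.1}
R(n)=\prod_{j=1}^\ell\Big(1+\sum_{p\in\mathcal P_j}r(p)\xi_p(n)\Big),
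\qquad \mathcal R=\prod_{j=1}^\ell(1+s_j).
\end{equation}

\begin{prop}\label{prop1}
We have
$$
\sum_{n\le2X}R(n)^2\ll X\mathcal R\qquad\text{and}\qquad
\sum_{n\le2X}R(n)^6\ll X^{1+\epsilon}.
$$
\end{prop}

\begin{prop}\label{prop2}
We have
$$
\sumflat_{X<n\le2X}|b(n)|^2R(n)^2\gg X\mathcal R\,e^{\sqrt\ell}.
$$
\end{prop}

These are proved in Sections 5 and 6, without using \eqref{2.6}.

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $V=\exp(\frac1{22}\sqrt{\log2X/\log\log2X})$, and let $\mathcal S$
consist of those $n$ in the sum of Proposition \ref{prop2} for which
$|b(n)|\ge V$. For $n\in\mathcal S$, the discriminant $D=(-1)^kn$
satisfies the inequality in part (b).

Since $120<11^2$ we have $V^2=o(e^{\sqrt\ell})$. By Proposition
\ref{prop1}, the terms with $n\notin\mathcal S$ contribute
$o(X\mathcal Re^{\sqrt\ell})$ to the sum in Proposition \ref{prop2}. Hence
$$
\sum_{n\in\mathcal S}|b(n)|^2R(n)^2\gg X\mathcal Re^{\sqrt\ell}\ge X.
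$$
In particular $\mathcal S$ is not empty, which proves (a). By H\"older's
inequality, \eqref{2.6} and Proposition \ref{prop1},
$$
X\ll|\mathcal S|^{\frac16}\Big(\sumflat_{n\le2X}|b(n)|^4\Big)^{\frac12}
\Big(\sum_{n\le2X}R(n)^6\Big)^{\frac13}
\ll|\mathcal S|^{\frac16}X^{\frac56(1+\epsilon)}.
$$
Thus $|\mathcal S|\gg X^{1-5\epsilon}$ for every $\epsilon>0$, which
proves (b).
\end{proof}

\section{Proof of Proposition \ref{prop1}}

Regard the $\xi_p$ as indeterminates, and $\xi_u=\prod_{p^a\|u}\xi_p^a$ as
a monomial. For a polynomial $W=\sum_uw_u\xi_u$, such as $R$, put
$$
W(n)=\sum_uw_u\xi_u(n),\qquad \|W\|=\sum_u|w_u|u^5.
$$
This norm is submultiplicative. Since $|r(p)|\le1$ and $p\le L^3$, each
factor of $R$ has norm at most $L^{18}$, and so
\begin{equation}\label{5.1}
\|R\|\le L^{18\ell}\le X^{\frac3{20}}.
\end{equation}

Set $\beta_0(p)=0$. For $\nu\ge0$, let $\E_\nu W$ be the expectation of
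$W$ when the $\xi_p$ are independent random variables with values in
$\{0,\pm1\}$ and
\begin{equation}\label{5.2}
\E_\nu\,\xi_p=\beta_\nu(p),\qquad \E_\nu\,\xi_p^2=1-\frac1p.
\end{equation}
Such variables exist because $|\beta_\nu(p)|\le1-1/p$.

By the Chinese remainder theorem, $\E_0\xi_u$ is the average of $\xi_u(n)$
over $n$ modulo $u$. Therefore
\begin{equation}\label{5.3}
\sum_{n\le2X}W(n)=2X\,\E_0W+O(\|W\|).
\end{equation}
For $W=R^2$ and $W=R^6$, the error is $O(X^{9/10})$ by \eqref{5.1}. Under
$\E_0$, the sums $Y_j=\sum_{p\in\mathcal P_j}r(p)\xi_p$ are independent,
with mean $0$ and variance at most $s_j$. Hence $\E_0R^2\le\mathcal R$.
Moreover
$$
\E_0\,e^{\pm Y_j}\le\prod_{p\in\mathcal P_j}\cosh r(p)\le e^{s_j/2}\le e,
$$
so that $\E_0(1+Y_j)^6\ll1$ and $\E_0R^6\le e^{O(\ell)}\ll X^\epsilon$.
Both bounds now follow from \eqref{5.3}. \qed

\section{Proof of Proposition \ref{prop2}}

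We need an analogue of \eqref{5.3} with the weights $|b(n)|^2$. This is
Lemma \ref{lem4}; the next two lemmas supply its error term and its main
term.

\begin{lem}\label{lem2}
Let $\Psi$ be continuous and $\Gamma_0(N)$-invariant, with $|\Psi|\le A$.
For all $T>0$,
$$
I(T):=\int_{1/T}^\infty\int_0^1\Psi(x+iy)\,\frac{dx\,dy}{y^2}
=T\langle\Psi\rangle+O(AN^2T^{\frac23}),
$$
with an absolute implied constant.
\end{lem}

\begin{proof}
We may take $A=1$. Then $|I(T)|\le T$, so we may also assume that $T\ge1$.
Let $\mathcal F$ be the usual fundamental domain of $\SL_2(\Z)$, and for
coprime $c,d$ let $\gamma_{c,d}\in\SL_2(\Z)$ have bottom row $(c,d)$.
Tiling the strip by images of $\mathcal F$ gives
$$
I(T)=\frac12\int_{\mathcal F}
\sum_{\substack{(c,d)=1\\|cz+d|^2\le Ty}}\Psi(\gamma_{c,d}z)\,d\mu(z).
$$
The summand depends only on the class of the pair $(c,d)$ modulo $N$.

Fix $z\in\mathcal F$ and a class with $\gcd(c,d,N)=1$. The ellipse
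$|cz+d|^2\le Ty$ has area $\pi T$ and lies in $[-B,B]^2$, where
$B=2\sqrt{Ty}$. The number of non-zero pairs in the ellipse which belong
to our class and are divisible by $m$ is $\pi T/(mN)^2+O(B/m)$ if $m\le B$
and $(m,N)=1$, and is zero otherwise. By M\"obius inversion, the number of
coprime pairs is
$$
\delta_NT+O(T/B+B\log2B)=\delta_NT+O((Ty)^{\frac23}),
$$
where $\delta_N$ depends only on $N$.

There are at most $N^2$ classes, each coset in
$\Gamma_0(N)\backslash\SL_2(\Z)$ corresponds to exactly $\varphi(N)$ of
them, and $\int_{\mathcal F}y^{2/3}d\mu$ is finite. Hence
$I(T)=\delta_N'T\langle\Psi\rangle+O(N^2T^{2/3})$, where $\delta'_N$
depends only on $N$. For $\Psi=1$ we have $I(T)=T$, and letting
$T\to\infty$ shows that $\delta_N'=1$.
\end{proof}

\begin{lem}\label{lem3}
Let $h,h'\in S(64)$ and $\nu\ge1$, and suppose that
$T_ph=\lambda_\nu(p)h$ for every odd prime $p$. Then, for all odd $u$,
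$$
\langle h\otimes\xi_u,h'\rangle=\langle h,h'\rangle\,\E_\nu\xi_u.
$$
\end{lem}

\begin{proof}
Let $v$ be odd, let $p\nmid v$, and put $G=h\otimes\xi_v\in S(64v^2)$. By
induction on the number of primes dividing $u$, it is enough to show that
\begin{equation}\label{6.1}
\langle G\otimes\xi_p,h'\rangle=\beta_\nu(p)\langle G,h'\rangle,\qquad
\langle G\otimes\xi_p^2,h'\rangle=\Big(1-\frac1p\Big)\langle G,h'\rangle.
\end{equation}
Since $\xi_v(p^2n)=\xi_v(n)$, we see from \eqref{2.3} that
$T_pG=\lambda_\nu(p)G$. Apply \eqref{2.1} to $G$ with $N=64v^2$. As
$h'|\gamma_i=h'$, we have
$\langle G^*|\gamma_i,h'\rangle=\langle G^*,h'\rangle$ for every $i$.
These $p^2+p$ equal numbers add up to $p\lambda_\nu(p)\langle G,h'\rangle$.
Looking at the middle terms in \eqref{2.2}, we conclude that
$$
\eta\Big(\frac ap\Big)\Big\langle G\Big(z+\frac ap\Big),h'\Big\rangle
=\frac{\lambda_\nu(p)}{p+1}\langle G,h'\rangle\qquad(0<a<p).
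$$
Summing over $a$ gives the first identity in \eqref{6.1}. Multiplying by
$(\frac ap)$ before summing gives
$\sum_{0<a<p}\langle G(z+a/p),h'\rangle=0$. This yields the second
identity, because $G\otimes\xi_p^2=G-\frac1p\sum_{0\le a<p}G(z+a/p)$.
\end{proof}

\begin{lem}\label{lem4}
Put $\omega(t)=t^{\kappa-2}e^{-t}$, and let $\Phi(t)=\omega(t)P(e^{-t})$
for a fixed polynomial $P$. For every polynomial $W$ in the $\xi_p$ and
all $Z>0$,
$$
\sum_{n\ {\rm odd}}|b(n)|^2W(n)\Phi\Big(\frac nZ\Big)
=Z\Big(\int_0^\infty\Phi(t)\,dt\Big)\sum_{\nu\ge1}C_\nu\,\E_\nu W
+O_P(\|W\|Z^{\frac23}),
$$
where $C_\nu>0$ depends only on $g_\nu$.
\end{lem}

\begin{proof}
Since $\Phi$ is a linear combination of the functions $\omega(jt)$ with
$j\ge1$, we may assume that $\Phi=\omega$ and $W=\xi_u$. Let $h$ and
$h_\nu$ be obtained from $g$ and $g_\nu$ by discarding the terms of even
index. In the plus space this operation is $(-1)^k$ times the twist by the
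non-trivial character modulo $4$, so these forms lie in $S(64)$. By
\eqref{2.3} we have $T_ph_\nu=\lambda_\nu(p)h_\nu$. The $h_\nu$ are
therefore orthogonal, and Lemma \ref{lem3} shows that
$\Psi=y^\kappa(h\otimes\xi_u)\overline h$ has mean value
\begin{equation}\label{6.2}
\langle\Psi\rangle=\sum_{\nu\ge1}\langle h_\nu\otimes\xi_u,h\rangle
=\sum_{\nu\ge1}\langle h_\nu,h_\nu\rangle\,\E_\nu\xi_u.
\end{equation}

The function $\Psi$ is invariant under $\Gamma_0(64u^2)$. Also
$\Psi\ll u$, because $h\otimes\xi_u$ is a combination of the $u$
translates $h(z+a/u)$ with coefficients of modulus at most $1$. So Lemma
\ref{lem2} gives $I(T)=T\langle\Psi\rangle+O(u^5T^{2/3})$, and integration
by parts gives
\begin{align*}
\int_{1/T}^\infty\int_0^1(Ty)^{2-\kappa}\Psi(x+iy)\,\frac{dx\,dy}{y^2}
&=I(T)-(\kappa-2)\int_0^1t^{\kappa-3}I(tT)\,dt\\
&=\frac{T\langle\Psi\rangle}{\kappa-1}+O(u^5T^{\frac23}).
\end{align*}
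Take $T=4\pi Z$. By Parseval's identity, the left side equals
$$
T^{2-\kappa}\sum_{n\ {\rm odd}}|b(n)|^2\xi_u(n)n^{\kappa-1}
\int_{1/T}^\infty e^{-4\pi ny}\,dy
=(4\pi)^{1-\kappa}\sum_{n\ {\rm odd}}|b(n)|^2\xi_u(n)\,
\omega\Big(\frac nZ\Big).
$$
In view of \eqref{6.2} and $\int_0^\infty\omega(t)\,dt=\Gamma(\kappa-1)$,
this is the stated formula with
$C_\nu=(4\pi)^\kappa\langle h_\nu,h_\nu\rangle/\Gamma(\kappa)$, which is
positive by Lemma \ref{lem1}.
\end{proof}

We next evaluate the main term for our resonator. For any
$\mathcal P\subseteq\mathcal P_j$, \eqref{5.2} gives
\begin{equation}\label{6.3}
\E_\nu\Big(1+\sum_{p\in\mathcal P}r(p)\xi_p\Big)^2
=\Big(1+\sum_{p\in\mathcal P}r(p)\beta_\nu(p)\Big)^2
+\sum_{p\in\mathcal P}r(p)^2\Big(1-\frac1p-\beta_\nu(p)^2\Big).
\end{equation}
Here $1/p+\beta_\nu(p)^2\le5/L\le1/\ell$. When $\nu=1$ and
$\mathcal P=\mathcal P_j$, the right side is therefore at least
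$$
\Big(1+\frac{s_j}{\sqrt\ell}\Big)^2+s_j-\frac{s_j}\ell
\ge1+s_j+\frac{2s_j}{\sqrt\ell}\ge(1+s_j)\Big(1+\frac1{\sqrt\ell}\Big),
$$
since $s_j\ge1$. We multiply over $j$. As $\E_\nu R^2\ge0$ for every
$\nu$, the result is
\begin{equation}\label{6.4}
\mathcal M:=\sum_{\nu\ge1}C_\nu\,\E_\nu R^2
\ge C_1\mathcal R\Big(1+\frac1{\sqrt\ell}\Big)^\ell
\gg\mathcal R\,e^{\sqrt\ell}.
\end{equation}

For the sieve, let $R_m$ be obtained from $R$ by setting $\xi_p=0$ for all
$p\mid m$. Then $R(m^2n)=R_m(n)$ and $\|R_m\|\le\|R\|$. The quantity
\eqref{6.3} is always $O(1)$, by the Cauchy--Schwarz inequality and
$\sum_{L<p\le L^3}1/p\ll1$, and it is at least $\frac12$ when
$\mathcal P=\mathcal P_j$. Each prime dividing $m$ alters at most one
factor of $R$, and so
\begin{equation}\label{6.5}
\E_\nu R_m^2\le\tau(m)^{O(1)}\,\E_\nu R^2.
\end{equation}

Now we choose $\Phi$. Fix a continuous function $F\colon[0,1]\to[0,1]$,
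supported in $[e^{-2},e^{-1}]$ and not identically zero. By Weierstrass's
theorem there is, for any $\delta>0$, a polynomial $P$ with
$F-\delta\le P\le F$ on $[0,1]$. If $\delta$ is fixed and small enough,
then $\Phi(t)=\omega(t)P(e^{-t})$ satisfies
\begin{equation}\label{6.6}
\int_0^\infty\Phi(t)\,dt>0,\qquad|\Phi|\le\omega\ll1,\qquad
\Phi(t)\le0\ \text{ unless }1<t<2.
\end{equation}

Let $w$ be a large constant, let $Q$ be the product of the odd primes up
to $w$, and suppose that $X$ is so large that $L>w$. Below, implied
constants are independent of $w$ unless indicated. Apply Lemma \ref{lem4}
with $W=\xi_Q^2R^2$. We have $\E_\nu W=(\varphi(Q)/Q)\E_\nu R^2$ by
independence, and $\|W\|\le Q^{10}X^{3/10}$ by \eqref{5.1}. Hence
\begin{equation}\label{6.7}
\sum_{(n,2Q)=1}|b(n)|^2R(n)^2\Phi\Big(\frac nX\Big)
=\frac{\varphi(Q)}QX\mathcal M\int_0^\infty\Phi(t)\,dt
+O_w(X^{\frac{29}{30}}).
\end{equation}
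An index in this sum which is not square-free has the form $m^2n$, with
$m>w$ odd and with $n$ odd and square-free. By \eqref{2.4}, the total
contribution of these indices is, in absolute value,
$$
\ll\sum_{m>w}\tau(m)^4\sum_{\nu\ge1}\ \sum_{n\ {\rm odd}}
|b_\nu(n)|^2R_m(n)^2\,\omega\Big(\frac{m^2n}X\Big).
$$
To the inner sum we apply Lemma \ref{lem4}, with $g_\nu$ in place of $g$
and with $Z=X/m^2$. Using \eqref{5.1} and \eqref{6.5}, we obtain the bound
$$
\ll\sum_{m>w}\tau(m)^{O(1)}\Big(\frac{X\mathcal M}{m^2}
+\frac{X^{29/30}}{m^{4/3}}\Big)
\ll\frac{X\mathcal M}{\sqrt w}+X^{\frac{29}{30}}.
$$

Since $\varphi(Q)/Q\gg1/\log w$ and $\mathcal M\gg1$, we can fix $w$ so
that, for all large $X$, the square-free indices contribute
$\gg X\mathcal M$ to \eqref{6.7}. An odd $n$ with $b(n)\ne0$ satisfies
$(-1)^kn\equiv1\pmod4$. It now follows from \eqref{6.6} that
$$
\sumflat_{X<n\le2X}|b(n)|^2R(n)^2
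\gg\sumflat_{(n,Q)=1}|b(n)|^2R(n)^2\Phi\Big(\frac nX\Big)\gg X\mathcal M,
$$
and \eqref{6.4} gives Proposition \ref{prop2}. \qed

\begin{thebibliography}{99}

\bibitem{BS} A. Bondarenko and K. Seip, \emph{Large greatest common divisor
sums and extreme values of the Riemann zeta function}, Duke Math. J.
\textbf{166} (2017), 1685--1701.

\bibitem{DS} S. Das and A. Sarkar, \emph{Statistics of fundamental Fourier
coefficients of cusp forms}, arXiv:2611.30687.

\bibitem{DI} W. Duke and H. Iwaniec, \emph{Bilinear forms in the Fourier
coefficients of half-integral weight cusp forms and sums over primes},
Math. Ann. \textbf{286} (1990), 783--802.

\bibitem{GKS} S. Gun, W. Kohnen and K. Soundararajan, \emph{Large Fourier
coefficients of half-integer weight modular forms}, Amer. J. Math.
\textbf{146} (2024); arXiv:2004.14450.

\bibitem{HB} D. R. Heath-Brown, \emph{A mean value estimate for real
character sums}, Acta Arith. \textbf{72} (1995), 235--275.

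\bibitem{HL} J. Hoffstein and P. Lockhart, \emph{Omega results for
automorphic $L$-functions}, in Proc. Sympos. Pure Math. \textbf{66}, Part 2,
Amer. Math. Soc., 1999.

\bibitem{JLS} J. J\"a\"asaari, S. Lester and A. Saha, \emph{On fundamental
Fourier coefficients of Siegel cusp forms of degree 2}, J. Inst. Math.
Jussieu \textbf{22} (2023); arXiv:2012.09563.

\bibitem{WK} W. Kohnen, \emph{Modular forms of half-integral weight on
$\Gamma_0(4)$}, Math. Ann. \textbf{248} (1980), 249--266.

\bibitem{KZ} W. Kohnen and D. Zagier, \emph{Values of $L$-series of modular
forms at the center of the critical strip}, Invent. Math. \textbf{64}
(1981), 175--198.

\bibitem{RS} M. Radziwi{\l}{\l} and K. Soundararajan, \emph{Moments and
distribution of central $L$-values of quadratic twists of elliptic curves},
Invent. Math. \textbf{202} (2015), 1029--1068.

\bibitem{RR} R. A. Rankin, \emph{An $\Omega$-result for the coefficients of
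cusp forms}, Math. Ann. \textbf{203} (1973), 239--250.

\bibitem{AS} A. Saha, \emph{Siegel cusp forms of degree 2 are determined by
their fundamental Fourier coefficients}, Math. Ann. \textbf{355} (2013),
363--380.

\bibitem{PS} P. Sarnak, \emph{Asymptotic behavior of periodic orbits of the
horocycle flow and Eisenstein series}, Comm. Pure Appl. Math. \textbf{34}
(1981), 719--739.

\bibitem{SS} J.-P. Serre and H. M. Stark, \emph{Modular forms of weight
$1/2$}, in Lecture Notes in Math. \textbf{627}, Springer, 1977, 27--67.

\bibitem{GS} G. Shimura, \emph{On modular forms of half integral weight},
Ann. of Math. \textbf{97} (1973), 440--481.

\bibitem{KS} K. Soundararajan, \emph{Extreme values of zeta and
$L$-functions}, Math. Ann. \textbf{342} (2008), 467--486.

\bibitem{SY} K. Soundararajan and M. P. Young, \emph{The second moment of
quadratic twists of modular $L$-functions}, J. Eur. Math. Soc. \textbf{12}
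(2010), 1097--1116.

\bibitem{JW} J.-L. Waldspurger, \emph{Sur les coefficients de Fourier des
formes modulaires de poids demi-entier}, J. Math. Pures Appl. \textbf{60}
(1981), 375--484.

\end{thebibliography}

\end{document}
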